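\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\deb}{\rightharpoonup}
\newcommand{\nep}{\nabla_{\!\ep}}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quasistatic evolutions of thin plates: a short proof]{A short proof of the convergence of quasistatic evolutions for thin plates in finite plasticity}
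\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a finitely elastoplastic plate with hardening, of thickness $\ep$ and with energy of order $\ep^{2\alpha-2}$, $\alpha\ge3$. Davoli proved that its quasistatic evolutions converge, as $\ep\to0$, to an evolution of a von K\'arm\'an plate if $\alpha=3$ and of a linear plate if $\alpha>3$. We give a short proof of this theorem, under the same hypotheses and for all $\alpha\ge3$ at once. One lemma on energy increments yields the stability of the limit, the relaxation of the transversal strain, and the convergence of the power of the boundary data. No compactness of the stresses is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the passage from three-dimensional finite plasticity to evolution models for thin plates. In static nonlinear elasticity, the rigidity estimate of Friesecke, James and M\"uller \cite{FJM} leads to a hierarchy of plate theories \cite{FJM2}. For rate-independent processes, a general convergence scheme was set up in \cite{MRS}. Plate models were obtained from linearized elastoplasticity in \cite{LM,DM}, and linearized plasticity was obtained from finite plasticity in \cite{MS}. Davoli carried out the two limits together, for the static problem in \cite{D1} and for evolutions in \cite{D2}. A related result for rods in the bending regime has since appeared in \cite{NR}. Our aim is a simpler proof of the main theorem of \cite{D2}.

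After rescaling, the plate occupies $\Omega=\omega\times(-\frac12,\frac12)$. Its state consists of a deformation $y$ and a plastic strain $P$, and the stored energy is
\[
\frac1{\ep^{2\alpha-2}}\io W(\nep y\,P^{-1})+W_h(P)\,dx .
\]
The plate is driven by a time-dependent Dirichlet datum on part of its lateral boundary. A quasistatic evolution is a trajectory that satisfies a global stability condition and an energy balance. Theorem \ref{main} states that such trajectories converge to a quasistatic evolution for the energy
\[
\io Q_2\big(\sym\nabla u+\tfrac L2\nabla v\otimes\nabla v-x_3\nabla^2v-p'\big)+B(p)\,dx .
\]
Here $u$ and $v$ are the in-plane and out-of-plane displacements and $p$ is the linearized plastic strain. The constant $L$ equals $1$ for $\alpha=3$ and $0$ for $\alpha>3$. As in \cite{D2}, the existence of the three-dimensional evolutions is assumed. The corollaries on strong convergence and the time-discrete variant given there are not treated here.

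We keep the scheme of \cite{MRS} and the treatment of boundary data by composition \cite{FM}. From \cite{MS,D2} we take the form of the competitors, namely $f\circ y$ and $\exp(\ep^{\alpha-1}q)P$, and the device of expanding differences of energies. The proof departs from that of \cite{D2} in four places.

The main one is the limit of the power. In \cite{D2}, following \cite{MoS}, the stresses are split into a part that is weakly compact in $L^2$ and a remainder that is small in $L^1$. Their limit is then identified through Ball's form of the Euler--Lagrange equation \cite{Ba}, with a separate argument for $\alpha=3$. We never pass to the limit in the stresses. Stability implies a Weierstrass inequality (Lemma \ref{weier}), which traps the power between energy increments, and these converge by Lemma \ref{incr}. The pointwise inequality is classical \cite{Gr}; we prove an integrated version by outer variations. The idea of deducing convergence of powers from convergence of energies goes back to \cite{DFT,FM}.

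Second, the same Lemma \ref{incr} handles the joint recovery sequence, once an explicit rotation has been factored out. One computation covers all $\alpha\ge3$ without a diagonal argument, and it also identifies the transversal strain.

Third, we use the familiar device of extending the deformations by the boundary datum to a collar. Korn's inequality, in the scaling of linear plate theory \cite{Ci}, then gives compactness, the limit strain and the boundary conditions together. This replaces the results that \cite{D2} imports from \cite{D1,DM}.

Fourth, the reverse energy inequality follows from Lebesgue's theorem on monotone functions, so that no approximation by Riemann sums is required.

Apart from standard facts about Sobolev spaces, the only result we quote is the approximation by rotations from \cite{FJM2}. We also avoid two auxiliary estimates of \cite{D2} that do not follow from the hypotheses; see Remarks \ref{remD} and \ref{remW}.

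Section \ref{prel} lists the hypotheses, and Section \ref{comp} contains the compactness results and the increment lemma. In Section \ref{quas} we define the evolutions, state the theorem, and derive two consequences of stability. The theorem is proved in Section \ref{conv}.

\smallskip
\noindent\textbf{Notation.}
We write $x=(x',x_3)$ for points of $\R^3$, and $\M$ for the space of $3\times3$ matrices with the Frobenius norm. The subsets $\M_+$ and $\M_D$ consist of the matrices with positive determinant and of the symmetric trace-free ones. The upper left $2\times2$ block of $M\in\M$ is $M'$. Planar vectors and matrices are completed by zeros when needed. We set $C^k_b:=C^k\cap W^{k,\infty}$ and
\[
\delta:=\ep^{\alpha-1},\qquad \eta:=\ep^{\alpha-2},\qquad \lambda:=\ep^{\alpha-3},
\]
so that $\delta=\ep\eta$, $\eta=\ep\lambda$, $\eta^2=\lambda\delta$ and $\lambda\to L$. The parameter $\ep\le1$ runs through a sequence tending to $0$ and is taken small enough. This threshold and the constants $c,C>0$ do not depend on time. We use repeatedly that multiplication by a uniformly bounded sequence converging in measure preserves both weak and strong convergence in $L^2$.

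\section{Preliminaries and setting of the problem}\label{prel}

The hypotheses are those of \cite[Section 2]{D2}; results of that paper are numbered as in its arXiv version. The set $\omega\subset\R^2$ is bounded, open, connected and of class $C^2$. Its boundary consists of two points and of two disjoint relatively open sets $\gamma_d\neq\emptyset$ and $\gamma_n$, each having these two points as relative boundary.

\smallskip
\noindent\textbf{The elastic energy.}
The density $W:\M\to[0,+\infty]$ satisfies:
\begin{itemize}
\item[(H1)] $W\in C^1(\M_+)$, and $W=+\infty$ outside $\M_+$;
\item[(H2)] $W(RF)=W(F)$ for all $R\in SO(3)$;
\item[(H3)] $W(F)\ge c\dist^2(F,SO(3))$;
\item[(H4)] $|F^TDW(F)|\le C(W(F)+1)$ on $\M_+$;
\item[(H5)] $W(I+G)=Q(G)+o(|G|^2)$ as $G\to0$, for a quadratic form $Q(G)=\frac12\C G:G$.
\end{itemize}
The Kirchhoff stress is $\tau(F):=DW(F)F^T$. Estimate \eqref{mult} below is well known \cite{Ba,MS}.

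\begin{lem}
The matrix $\tau(F)$ is symmetric. There is $r_0\in(0,\frac12)$ such that, for $F\in\M_+$ and $|X|,|Y|\le r_0$,
\begin{align}
|W((I+X)F(I+Y))-W(F)|&\le C(W(F)+1)(|X|+|Y|),\label{mult}\\
W((I+X)F)&\le C(W(F)+|X|^2).\label{quadbd}
\end{align}
\end{lem}

\begin{proof}
Symmetry follows by differentiating (H2). Hence
\[
|\tau(F)|^2=\tr(\tau(F)^2)=\tr\big((F^TDW(F))^2\big)\le|F^TDW(F)|^2 .
\]
For $F_s:=(I+sX)F(I+sY)$, $0\le s\le1$, condition (H4) now gives
\[
\tfrac d{ds}W(F_s)=\tau(F_s):X(I+sX)^{-1}+F_s^TDW(F_s):(I+sY)^{-1}Y ,
\]
with modulus at most $C(W(F_s)+1)(|X|+|Y|)$. Gronwall's lemma yields \eqref{mult}.

By (H2) and (H5), $W\le C\dist^2(\cdot,SO(3))$ near $SO(3)$. With (H3), this proves \eqref{quadbd} when $r_0$ and $\dist(F,SO(3))$ are small. For all other $F$ we have $W(F)\ge c$, and \eqref{quadbd} follows from \eqref{mult}.
\end{proof}

By (H2) and (H3), $Q(G)$ depends only on $\sym G$, and $Q$ is positive definite on symmetric matrices. The same is true of the form $Q_2(E)=\frac12\C_2E:E$ on $2\times2$ matrices defined by
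\begin{equation}\label{Q2}
Q_2(G'):=\min_{d\in\R^3}Q(G+d\otimes e_3),\qquad G\in\M .
\end{equation}
The minimizer $d$ is linear in $G$. The function $G\mapsto Q(G)-Q_2(G')$ is nonnegative, so its differential vanishes at its zeros:
\begin{equation}\label{C2}
Q(G)=Q_2(G')\quad\Longrightarrow\quad \C G:Z=\C_2G':Z'\quad\text{for all }Z\in\M .
\end{equation}

\smallskip
\noindent\textbf{The hardening energy.}
Let $K\subset SL(3)$ be a compact neighbourhood of $I$ in $SL(3)$. The density $W_h$ is Lipschitz on $K$ and equals $+\infty$ elsewhere. For a positive definite quadratic form $B$ on $\M$,
\begin{equation}\label{hard}
W_h(P)\ge c|P-I|^2,\qquad W_h(P)=B(P-I)+o(|P-I|^2)\quad\text{as }P\to I\text{ in }K .
\end{equation}

\smallskip
\noindent\textbf{The dissipation.}
The potential $H:\M\to[0,+\infty]$ is convex and positively $1$-homogeneous. It satisfies $c|\xi|\le H(\xi)\le C|\xi|$ on $\M_D$ and equals $+\infty$ elsewhere. For $P_1,P_2\in SL(3)$,
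\[
D(P_1,P_2):=\inf\Big\{\int_0^1H(\dot\pi\pi^{-1})\,ds:\ \pi\in C^1([0,1];\M_+),\ \pi(0)=I,\ \pi(1)=P_2P_1^{-1}\Big\}.
\]

\subsection{The problem on the fixed domain}
Let $\Gamma_d:=\gamma_d\times(-\frac12,\frac12)$ and $\nep y:=(\partial_1y\,|\,\partial_2y\,|\,\ep^{-1}\partial_3y)$. To $y\in W^{1,2}(\Omega;\R^3)$ and a measurable $P:\Omega\to K$ we associate
\[
w^\ep:=\Big(\frac{y'-x'}\delta,\frac{y_3-\ep x_3}\eta\Big),\quad (u^\ep,v^\ep):=\int_{-1/2}^{1/2}w^\ep\,dx_3,\quad p^\ep:=\frac{P-I}\delta,\quad F^\ep:=\nep y\,P^{-1}.
\]
With $\Lambda:=\operatorname{diag}(1,1,\ep^{-1})$ we have
\begin{equation}\label{scal}
\nep y-I=\delta\,\Lambda\,\nabla w^\ep\,\Lambda .
\end{equation}
The boundary data are $u^0\in C^1([0,T];C^1_b(\R^2;\R^2))$ and $v^0\in C^1([0,T];C^2_b(\R^2))$. The class $\A_\ep(t)$ consists of the pairs $(y,P)$ such that
\[
w^\ep=w^0(t):=\big(u^0(t)-x_3\nabla v^0(t),\,v^0(t)\big)\quad\text{on }\Gamma_d .
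\]
The scaled energy and dissipation are
\[
\E_\ep(y,P):=\frac1{\delta^2}\io W(\nep y\,P^{-1})+W_h(P)\,dx,\qquad \D_\ep(P_1,P_2):=\frac1\delta\io D(P_1,P_2)\,dx .
\]

For the limit problem, let $\V(t)$ be the set of $(u,v)\in W^{1,2}(\omega;\R^2)\times W^{2,2}(\omega)$ with $u=u^0(t)$, $v=v^0(t)$ and $\nabla v=\nabla v^0(t)$ on $\gamma_d$. Let $\V_0$ be the corresponding space for zero data. For $p,p_1,p_2\in L^2(\Omega;\M)$ we set
\begin{gather*}
e(u,v,p):=\sym(\nabla u-p')+\tfrac L2\nabla v\otimes\nabla v-x_3\nabla^2v,\\
\E_0(u,v,p):=\io Q_2(e(u,v,p))+B(p)\,dx,\qquad \D_0(p_1,p_2):=\io H(p_2-p_1)\,dx .
\end{gather*}
Finally, for functions $b$, $\tilde b$ of $x'$, the skew matrix $S[b]:=e_3\otimes\nabla b-\nabla b\otimes e_3$ satisfies
\begin{equation}\label{SS}
-S[b]\,S[\tilde b]=\nabla b\otimes\nabla\tilde b+(\nabla b\cdot\nabla\tilde b)\,e_3\otimes e_3 .
\end{equation}

\section{Compactness results}\label{comp}

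Let $\nu$ be the outer normal to $\omega$. For a small $s_0>0$ set
\[
U:=\{x'+s\nu(x'):x'\in\gamma_d,\ 0<s<s_0\},\qquad \tilde\omega:=\omega\cup\gamma_d\cup U,\qquad \tilde\Omega:=\tilde\omega\times(-\tfrac12,\tfrac12).
\]
Normal coordinates near $\partial\omega$ are of class $C^1$, and $\gamma_d$ is an arc, possibly together with whole components of $\partial\omega$. Hence $U$ and $\tilde\omega$ are Lipschitz open sets, and $\tilde\omega$ is connected. On this Lipschitz domain we use the following result.

\begin{teo}[{\cite[Theorem 6]{FJM2}}]\label{rig}
For every $y\in W^{1,2}(\tilde\Omega;\R^3)$ there are $R:\tilde\omega\to SO(3)$ and $\tilde R\in W^{1,2}(\tilde\omega;\M)$ such that
\[
\|\nep y-R\|_{L^2}+\|R-\tilde R\|_{L^2}+\ep\|\nabla\tilde R\|_{L^2}+\ep\|R-\tilde R\|_{L^\infty}\le C\|\dist(\nep y,SO(3))\|_{L^2},
\]
where $C$ depends only on $\tilde\omega$.
\end{teo}

\begin{prop}\label{cpt}
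Let $t\in[0,T]$ and $(y^\ep,P^\ep)\in\A_\ep(t)$. Then
\begin{equation}\label{coerc}
\|y^\ep_3/\ep\|_{L^2}^2+\|v^\ep\|_{W^{1,2}}^2+\|p^\ep\|_{L^2}^2\le C\big(1+\E_\ep(y^\ep,P^\ep)\big).
\end{equation}
If the energies are bounded, there are $(u,v)\in\V(t)$, $p,G\in L^2(\Omega;\M)$ and $R^\ep:\omega\to SO(3)$ such that, along a subsequence,
\begin{gather}
u^\ep\deb u\ \text{ and }\ v^\ep\to v\ \text{ in }W^{1,2},\qquad p^\ep\deb p\ \text{ in }L^2,\label{c1}\\
\big((y^\ep)',y_3^\ep/\ep\big)\to(x',x_3+Lv)\ \text{ in }L^2,\label{c2}\\
F^\ep=R^\ep(I+\delta G^\ep),\quad\text{with }R^\ep\to I\ \text{ and }\ G^\ep\deb G\ \text{ in }L^2,\label{c3}\\
\sym G'=e(u,v,p).\label{c4}
\end{gather}
\end{prop}

A sequence of bounded energy satisfying \eqref{c1}--\eqref{c4} will be said to \emph{converge to} $(u,v,p,G)$.

\begin{proof}
Let $m^2:=1+\E_\ep(y^\ep,P^\ep)<\infty$. By \eqref{hard}, $\|p^\ep\|_{L^2}\le Cm$. Extend $y^\ep$ to $\tilde\Omega$ by setting $w^\ep:=w^0(t)$ over $U$. The extension is in $W^{1,2}$ because the traces match.

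Over $U$ we have $\nep y^\ep=I+\eta S[v^0]+O(\delta)=\exp(\eta S[v^0])+O(\delta)$. On $\Omega$ we have $\dist(\nep y^\ep,SO(3))\le C\dist(F^\ep,SO(3))+\delta|p^\ep|$. Thus $\|\dist(\nep y^\ep,SO(3))\|_{L^2(\tilde\Omega)}\le C\delta m$.

Let $R^\ep,\tilde R^\ep$ be given by Theorem \ref{rig}. Then $\|\nabla\tilde R^\ep\|_{L^2}+\|\tilde R^\ep-I\|_{L^2(U)}\le C\eta m$. By the Poincar\'e and Sobolev inequalities,
\begin{equation}\label{Rbd}
\|\tilde R^\ep-I\|_{W^{1,2}}+\|R^\ep-I\|_{L^4}+\|\nep y^\ep-I\|_{L^2}\le C\eta m .
\end{equation}
The last row of $\nep y^\ep-I$ is $\eta\nep w_3^\ep$, and $w^\ep_3=v^0$ over $U$. Hence $\|w_3^\ep\|_{W^{1,2}}\le Cm$. Since $y_3^\ep/\ep=x_3+\lambda w_3^\ep$, this proves \eqref{coerc}.

Now let $m$ be bounded, and set
\[
A^\ep:=(R^\ep-I)/\eta,\qquad M^\ep:=(\nep y^\ep-R^\ep)/\delta .
\]
Along a subsequence, $p^\ep\deb p$ and $M^\ep\deb M$ in $L^2$. Moreover $A^\ep\to A$ strongly in $L^2$, by \eqref{Rbd}, Rellich's theorem and the bound $\|R^\ep-\tilde R^\ep\|_{L^2}\le C\ep\eta$. The sequence $A^\ep$ is also bounded in $L^4$. Orthogonality of $R^\ep$ means $\sym A^\ep=-\frac\eta2(A^\ep)^TA^\ep$. So $A$ is skew and, by \eqref{scal},
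\begin{equation}\label{symw}
\Lambda(\sym\nabla w^\ep)\Lambda=\sym M^\ep-\tfrac\lambda2(A^\ep)^TA^\ep\deb\sym M+\tfrac L2A^2\quad\text{in }L^2 .
\end{equation}

By Korn's inequality on $\tilde\Omega$, a subsequence of $w^\ep$ converges weakly in $W^{1,2}$ to some $w$, with $w=w^0(t)$ over $U$. By \eqref{symw}, $(\sym\nabla w)e_3=0$. That is, $w_3=v(x')$ and $\partial_3w'=-\nabla v$, so
\[
w=(u-x_3\nabla v,\,v),\qquad u\in W^{1,2}(\tilde\omega;\R^2),\quad v\in W^{2,2}(\tilde\omega).
\]
As $(u,v)=(u^0(t),v^0(t))$ on $U$, we get $(u,v)\in\V(t)$. We also get \eqref{c2} and $u^\ep\deb u$.

Next, $\ep\Lambda\nabla w^\ep\Lambda=A^\ep+\ep M^\ep\to A$ strongly in $L^2$. The upper left block shows that $A'=0$. The last row shows that $\partial_iw_3^\ep\to\partial_iv=A_{3i}$ strongly for $i=1,2$. Hence $v^\ep\to v$ in $W^{1,2}$ and $A=S[v]$. By \eqref{symw} and \eqref{SS},
\[
\sym M'=\sym\nabla u-x_3\nabla^2v+\tfrac L2\nabla v\otimes\nabla v .
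\]
Finally, $F^\ep=R^\ep(I+\delta G^\ep)$ with $G^\ep=\big((R^\ep)^TM^\ep-p^\ep\big)(P^\ep)^{-1}\deb G:=M-p$. This gives \eqref{c3} and \eqref{c4}.
\end{proof}

The next lemma is the only place where we pass to the limit in the elastic energy. Part (b) isolates the argument behind \cite[Lemma 3.6]{MS}.

\begin{lem}\label{incr}
Let $(y^\ep,P^\ep)$ converge to $(u,v,p,G)$.
\begin{itemize}
\item[(a)] $\liminf\E_\ep(y^\ep,P^\ep)\ge\E_0(u,v,p)$.
\item[(b)] If $X^\ep\to X$ and $Y^\ep\to Y$ in $L^2(\Omega;\M)$, and $\delta\|X^\ep\|_{L^\infty}+\delta\|Y^\ep\|_{L^\infty}\to0$, then
\[
\frac1{\delta^2}\io W\big((I+\delta X^\ep)F^\ep(I+\delta Y^\ep)\big)-W(F^\ep)\,dx\ \to\ \io Q(G+X+Y)-Q(G)\,dx .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\chi^\ep$ be the indicator function of $\{|G^\ep|+|p^\ep|\le\delta^{-1/2}\}$; it tends to $1$ in measure. By (H2), (H5) and \eqref{hard},
\[
\E_\ep(y^\ep,P^\ep)\ge\io Q(\chi^\ep G^\ep)+B(\chi^\ep p^\ep)\,dx-o(1).
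\]
We conclude by weak lower semicontinuity, \eqref{Q2} and \eqref{c4}.

(b) Let $\rho:=\delta(1+\|X^\ep\|_{L^\infty}+\|Y^\ep\|_{L^\infty})$, so that $\delta\le\rho\to0$. Let $O_\ep:=\{\delta|G^\ep|\le\rho^{1/4}\}$. Then $|\Omega\setminus O_\ep|\le C\delta^2\rho^{-1/2}\to0$. By \eqref{mult} and the energy bound, the contribution of $\Omega\setminus O_\ep$ is at most $C\rho(1+\rho^{-1/2})$ in modulus, and so it vanishes in the limit.

On $O_\ep$, by (H2), the integrand equals $W(I+\delta(G^\ep+J^\ep))-W(I+\delta G^\ep)$, where
\[
J^\ep:=1_{O_\ep}\big[(R^\ep)^TX^\ep R^\ep(I+\delta G^\ep)(I+\delta Y^\ep)+(I+\delta G^\ep)Y^\ep\big]\to X+Y\quad\text{strongly in }L^2 .
\]
Both $\delta G^\ep$ and $\delta J^\ep$ tend to zero uniformly on $O_\ep$. By (H5), the contribution of $O_\ep$ is therefore
\[
\io\C G^\ep:J^\ep+Q(J^\ep)\,dx+o(1)\ \to\ \io\C G:(X+Y)+Q(X+Y)\,dx .\qedhere
\]
\end{proof}

\begin{lem}\label{diss}
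Let $P_i^\ep=I+\delta p_i^\ep$ take values in $K$, with $p_i^\ep\deb p_i$ in $L^2$ for $i=1,2$. Then $\D_0(p_1,p_2)\le\liminf\D_\ep(P_1^\ep,P_2^\ep)$.
\end{lem}

\begin{proof}
The functions $H_k(\xi):=\inf_\zeta\{H(\zeta)+k|\xi-\zeta|\}$ are convex, positively $1$-homogeneous and $k$-Lipschitz, and they increase to $H$. We claim that for $P_1,P_2\in K$
\begin{equation}\label{Hk}
H_k(P_2-P_1)\le D(P_1,P_2)+C_k\mu^2,\qquad \mu:=|P_1-I|+|P_2-I| .
\end{equation}
Take a path $\pi$ as in the definition of $D$, and put $\xi:=\dot\pi\pi^{-1}$ and $l:=\int_0^1H(\xi)\,ds$. If $l\ge k\mu$, then $H_k(P_2-P_1)\le l$. Otherwise $\int_0^1|\xi|\,ds\le C_k\mu$. Since $\mu$ is bounded, Gronwall's lemma gives $|\pi(s)P_1-I|\le C_k\mu$. Hence
\[
\Big|P_2-P_1-\int_0^1\xi\,ds\Big|=\Big|\int_0^1\xi\,(\pi P_1-I)\,ds\Big|\le C_k\mu^2 .
\]
By Jensen's inequality $H_k(\int_0^1\xi\,ds)\le l$, and \eqref{Hk} follows.

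Consequently $\io H_k(p_2^\ep-p_1^\ep)\,dx\le\D_\ep(P_1^\ep,P_2^\ep)+C_k\delta$. Let $\ep\to0$, using weak lower semicontinuity, and then $k\to\infty$.
\end{proof}

\begin{oss}\label{remD}
For a skew matrix $S$ with $|S|=1$ we have $H_k(S)\ge k$. So \eqref{Hk} shows that $D(I,\exp(sS))/s\to\infty$ as $s\downarrow0$. The bound $D(I,P)\le C|P-I|$ of \cite[Remark 2.4]{D2}, which is used there to estimate the energy, is therefore not available for this $H$. We shall estimate the energy through the energy balance instead.
\end{oss}

We end the section with a density property.

\begin{lem}\label{dens}
The pairs $(a,b)$ with components in $C_c^\infty(\R^2\setminus\overline U)$, restricted to $\omega$, are dense in $\V_0$.
\end{lem}

\begin{proof}
Extended by zero on $U$, a pair in $\V_0$ belongs to $W^{1,2}\times W^{2,2}$ of the Lipschitz domain $\tilde\omega$. Extend it further to $\R^2$. A function in $W^{k,2}(\R^2)$ that vanishes on the Lipschitz open set $U$ belongs to $W^{k,2}_0(\R^2\setminus\overline U)$; see \cite[Theorem 5.29]{AF}.
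\end{proof}

\section{The quasistatic evolution problem}\label{quas}

As in \cite{D2}, the boundary datum is extended to $\R^3$ by means of truncations $\theta_\ep\in C^1(\R)$. We only need the following of the properties required there:
\begin{gather*}
\theta_\ep(s)=s\ \text{ for }|s|<\ell_\ep,\qquad |\theta_\ep(s)|\le\min\{|s|,2\ell_\ep\},\qquad |\dot\theta_\ep|\le2,\\
\ep\ell_\ep\to\infty,\qquad \delta\ell_\ep\to0 .
\end{gather*}
For $a\in C^1_b(\R^2;\R^2)$ and $b\in C^2_b(\R^2)$ define, on $\R^3$,
\[
\Phi_\ep[a,b](x):=\delta\big(a(x')-\theta_\ep(x_3/\ep)\nabla b(x')\big)+\eta\,b(x')\,e_3 .
\]
Then $\nabla\Phi_\ep[a,b]=\eta S[b]+\delta N_\ep[a,b]$, where
\[
N_\ep[a,b](x):=\nabla a-\theta_\ep(x_3/\ep)\nabla^2b+\ep^{-1}\big(1-\dot\theta_\ep(x_3/\ep)\big)\nabla b\otimes e_3 .
\]
The last term is nonzero only where $|x_3|/\ep\ge\ell_\ep\ge\ep^{-1}$. Hence, with $C$ controlled by the norms of $a$ and $b$,
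\begin{equation}\label{Nbd}
|N_\ep[a,b](x)|\le C\min\{\ell_\ep,\,1+|x_3|/\ep\}.
\end{equation}

The extended datum is $\phi^\ep(t):=\mathrm{id}+\Phi_\ep[u^0(t),v^0(t)]$. Since $|\nabla\phi^\ep-I|\le C\delta\ell_\ep\to0$, it is a $C^1$ diffeomorphism of $\R^3$. The boundary condition in $\A_\ep(t)$ reads $y(x)=\phi^\ep(t,(x',\ep x_3))$ on $\Gamma_d$.

For a trajectory $P(\cdot)$, let $\mathrm{Diss}_\ep(P;t)$ be the supremum of $\sum_i\D_\ep(P(t_{i-1}),P(t_i))$ over all partitions of $[0,t]$. Define $\mathrm{Diss}_0(p;t)$ in the same way from $\D_0$.

\begin{defin}\label{def3d}
A map $t\mapsto(y^\ep(t),P^\ep(t))\in\A_\ep(t)$ is an \emph{$\ep$-quasistatic evolution} if the following hold for all $t\in[0,T]$.
\begin{itemize}
\item[(qs1)] For all $(\hat y,\hat P)\in\A_\ep(t)$,
\[
\E_\ep(y^\ep(t),P^\ep(t))\le\E_\ep(\hat y,\hat P)+\D_\ep(P^\ep(t),\hat P).
\]
\item[(qs2)] With $z^\ep(t):=\phi^\ep(t)^{-1}\circ y^\ep(t)$, the power
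\[
\Theta^\ep(t):=\frac1{\delta^2}\io\tau(F^\ep(t)):\big(\nabla\dot\phi^\ep(\nabla\phi^\ep)^{-1}\big)(t,z^\ep(t))\,dx
\]
is integrable on $[0,T]$, and
\[
\E_\ep(y^\ep(t),P^\ep(t))+\mathrm{Diss}_\ep(P^\ep;t)=\E_\ep(y^\ep(0),P^\ep(0))+\int_0^t\Theta^\ep(s)\,ds .
\]
\end{itemize}
\end{defin}

This is \cite[Definition 4.3]{D2}, divided by $\delta^2$ and written in the variable $y^\ep$ instead of $z^\ep$.

\begin{defin}
A map $t\mapsto(u(t),v(t),p(t))\in\V(t)\times L^2(\Omega;\M_D)$ is a \emph{reduced quasistatic evolution} if the following hold for all $t\in[0,T]$.
\begin{itemize}
\item[(qs1$_r$)] For all $(\hat u,\hat v,\hat p)\in\V(t)\times L^2(\Omega;\M_D)$,
\[
\E_0(u(t),v(t),p(t))\le\E_0(\hat u,\hat v,\hat p)+\D_0(p(t),\hat p).
\]
\item[(qs2$_r$)] The power
\begin{equation}\label{pow0}
\Theta(t):=\io\C_2\,e(u,v,p):\big(\nabla\dot u^0+L\nabla\dot v^0\otimes\nabla v-x_3\nabla^2\dot v^0\big)\,dx,
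\end{equation}
with all functions taken at time $t$, is integrable on $[0,T]$, and
\[
\E_0(u(t),v(t),p(t))+\mathrm{Diss}_0(p;t)=\E_0(u(0),v(0),p(0))+\int_0^t\Theta(s)\,ds .
\]
\end{itemize}
\end{defin}

We can now state Davoli's theorem \cite[Theorem 4.9]{D2}.

\begin{teo}\label{main}
Let $\alpha\ge3$ and $(\mathring u,\mathring v,\mathring p)\in\V(0)\times L^2(\Omega;\M_D)$. Let $(y^\ep,P^\ep)$ be $\ep$-quasistatic evolutions such that
\begin{gather*}
u^\ep(0)\deb\mathring u\ \text{ and }\ v^\ep(0)\deb\mathring v\ \text{ in }W^{1,2},\qquad p^\ep(0)\deb\mathring p\ \text{ in }L^2,\\
\E_\ep(y^\ep(0),P^\ep(0))\to\E_0(\mathring u,\mathring v,\mathring p).
\end{gather*}
Then there are a reduced quasistatic evolution $(u,v,p)$ with initial value $(\mathring u,\mathring v,\mathring p)$ and a subsequence along which
\[
p^\ep(t)\deb p(t)\quad\text{in }L^2(\Omega;\M)\quad\text{for every }t\in[0,T].
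\]
Moreover, for every $t\in[0,T]$,
\[
u^\ep(t)\deb u(t)\quad\text{in }W^{1,2}(\omega;\R^2),\qquad v^\ep(t)\to v(t)\quad\text{in }W^{1,2}(\omega).
\]
This holds along the same subsequence if $\alpha>3$, and along a further subsequence depending on $t$ if $\alpha=3$.
\end{teo}

In \cite{D2} the initial data are also assumed to converge strongly and their limit to be stable; we need neither. The proof is given in Section \ref{conv}. It relies on a property of the truncations and on two consequences of (qs1).

\begin{lem}\label{trunc}
Let $\zeta^\ep:\Omega\to\R^3$ satisfy $((\zeta^\ep)',\zeta_3^\ep/\ep)\to(x',\varsigma)$ in $L^2$. Then $N_\ep[a,b](\zeta^\ep)\to\nabla a-\varsigma\nabla^2b$ in $L^2$.
\end{lem}

\begin{proof}
Every subsequence has a further one that converges a.e.\ and is dominated in $L^2$. Along it, at a.e.\ point, $|\zeta^\ep_3|/\ep<\ell_\ep$ eventually, so the truncation becomes inactive. Conclude by \eqref{Nbd} and dominated convergence.
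\end{proof}

\begin{lem}[Weierstrass inequality]\label{weier}
Let $(y,P)\in\A_\ep(t)$ have finite energy and satisfy \textup{(qs1)}, and let $F:=\nep y\,P^{-1}$. If $A=\chi(y)\,e_i\otimes e_j$, with $\chi\in C(\R^3)$ and $|\chi|\le r_0/2$, then
\[
\io\tau(F):A\,dx\le\io W((I+A)F)-W(F)\,dx .
\]
\end{lem}

\begin{proof}
All limits below are justified by dominated convergence, with the majorant $C(W(F)+1)$ provided by \eqref{mult}.

The set $\Sigma:=\phi^\ep(t)(\overline{\gamma_d}\times[-\frac\ep2,\frac\ep2])$ is compact and Lebesgue negligible. Since $\det\nabla y>0$ a.e., the area formula for Sobolev maps \cite{Ha} gives $|y^{-1}(\Sigma)|=0$. By approximating $\chi$ pointwise outside $\Sigma$, we may thus assume $\chi\in C^1_c(\R^3\setminus\Sigma)$.

Given $\kappa\in(0,1)$, let $\sigma$ be a $1$-periodic Lipschitz function with slope $1-\kappa$ on $(0,\kappa)$ and slope $-\kappa$ on $(\kappa,1)$. For $k\in\mathbb N$ and $\beta\in(0,1)$, the map
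\[
\hat y:=y+k^{-1}\sigma(ky_j+\beta)\,\chi(y)\,e_i
\]
has the same trace as $y$ on $\Gamma_d$, and
\[
\nep\hat y\,P^{-1}=\big(I+\dot\sigma(ky_j+\beta)A+O(k^{-1})\big)F .
\]
Test (qs1) with $(\hat y,P)$, integrate over $\beta$, and let $k\to\infty$. We obtain
\[
\io W(F)\,dx\le\kappa\io W\big((I+(1-\kappa)A)F\big)\,dx+(1-\kappa)\io W\big((I-\kappa A)F\big)\,dx .
\]
Equality holds at $\kappa=0$. The claim says that the derivative of the right-hand side at $\kappa=0$ is nonnegative.
\end{proof}

\begin{oss}\label{remW}
Lemma \ref{weier} takes the place of a Taylor expansion of $DW$ at $I$, which is used in \cite{D2} (see Remark 2.3 there) but is not implied by (H1)--(H5). Indeed, these hypotheses are preserved if we add to $W$ the term $r^3\sin(r^{-3/2})$, with $r:=|F^TF-I|$, cut off close to $r=0$. The gradient of this term is not $O(r)$.
\end{oss}

Next we construct the joint recovery sequence.

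\begin{prop}\label{stab}
Let $(y^\ep,P^\ep)\in\A_\ep(t)$ satisfy \textup{(qs1)} and converge to $(u,v,p,G)$. Then, for all $(\hat u,\hat v)\in\V(t)$ and $q\in L^2(\Omega;\M_D)$,
\begin{equation}\label{stabG}
\io Q(G)+B(p)\,dx\le\E_0(\hat u,\hat v,p+q)+\io H(q)\,dx .
\end{equation}
\end{prop}

\begin{proof}
Fix $(a,b)$ as in Lemma \ref{dens}, $h\in C_c^\infty(\omega\times\R;\R^3)$ and $q\in L^\infty(\Omega;\M_D)$.

\emph{Step 1: the deformations.} Set $g(x',s):=\int_{-\infty}^sh(x',r)\,dr$ and
\[
f^\ep(x):=x+\Phi_\ep[a,b](x)+\ep\delta\,g(x',x_3/\ep),\qquad \hat y^\ep:=f^\ep\circ y^\ep .
\]
We have $f^\ep(x)=x$ whenever $x'$ lies in a fixed neighbourhood of $\overline{\gamma_d}$, while $(y^\ep)'=x'+O(\delta)$ on $\Gamma_d$. So $\hat y^\ep=y^\ep$ on $\Gamma_d$.

Write $\nabla f^\ep(y^\ep)=I+\eta S^\ep+\delta\tilde N^\ep$, with $S^\ep:=S[b]((y^\ep)')$. Then $|\tilde N^\ep|\le C\ell_\ep$ and, by \eqref{c2} and Lemma \ref{trunc},
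\[
\tilde N^\ep\to\nabla a-(x_3+Lv)\nabla^2b+d\otimes e_3\quad\text{in }L^2,\qquad d(x):=h(x',x_3+Lv(x')).
\]
Factoring out the rotation $\exp(\eta S^\ep)$, we find
\[
\nabla f^\ep(y^\ep)=\exp(\eta S^\ep)(I+\delta X^\ep),\qquad X^\ep=\exp(-\eta S^\ep)\tilde N^\ep-\tfrac\lambda2(S^\ep)^2+O(\eta).
\]
Thus $|X^\ep|\le C\ell_\ep$. By \eqref{SS}, $X^\ep\to X:=X_0+(d+\frac L2|\nabla b|^2e_3)\otimes e_3$ in $L^2$, where
\[
X_0:=\nabla a-(x_3+Lv)\nabla^2b+\tfrac L2\nabla b\otimes\nabla b .
\]

\emph{Step 2: the plastic strains.} Set
\[
q^\ep:=q\,1_{\{|p^\ep|\le\delta^{-1/2}\}},\qquad \hat P^\ep:=\exp(\delta q^\ep)P^\ep=:I+\delta\hat p^\ep .
\]
Wherever $\hat P^\ep\ne P^\ep$, both matrices lie in $SL(3)$ within distance $C\delta^{1/2}$ of $I$. Hence $(\hat y^\ep,\hat P^\ep)\in\A_\ep(t)$. Moreover $\hat p^\ep-p^\ep\to q$ strongly in $L^2$, so \eqref{hard} gives
\[
\frac1{\delta^2}\io W_h(\hat P^\ep)-W_h(P^\ep)\,dx=\io B(\hat p^\ep)-B(p^\ep)\,dx+o(1)\to\io B(p+q)-B(p)\,dx .
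\]
The path $s\mapsto\exp(s\delta q^\ep)$ shows that $\D_\ep(P^\ep,\hat P^\ep)\le\io H(q)\,dx$. Finally, $\exp(-\delta q^\ep)=I+\delta Y^\ep$, where $Y^\ep$ is uniformly bounded and tends to $-q$ in $L^2$.

\emph{Step 3: the limit.} By (H2),
\[
W\big(\nep\hat y^\ep(\hat P^\ep)^{-1}\big)=W\big((I+\delta X^\ep)F^\ep(I+\delta Y^\ep)\big).
\]
So (qs1), Step 2 and Lemma \ref{incr}(b) yield
\[
\io Q(G)+B(p)\,dx\le\io Q(G+X-q)+B(p+q)+H(q)\,dx .
\]
The shear $x\mapsto(x',x_3+Lv(x'))$ preserves the measure of $\omega\times\R$. Therefore, as $h$ varies, the functions $d$ are dense in $L^2(\Omega;\R^3)$. Minimizing over $d$ and using \eqref{Q2} and \eqref{c4}, we may replace $Q(G+X-q)$ by $Q_2(e(u,v,p+q)+X_0)$.

Since $W^{2,2}(\omega)$ embeds into $L^\infty\cap W^{1,4}$, the resulting inequality extends by Lemma \ref{dens} to all $(a,b)\in\V_0$ and $q\in L^2(\Omega;\M_D)$. Choose
\[
b:=\hat v-v,\qquad a:=\hat u-u+Lv\nabla b .
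\]
Then $(a,b)\in\V_0$ and $e(u,v,p+q)+\sym X_0=e(\hat u,\hat v,p+q)$. This is \eqref{stabG}.
\end{proof}

\section{Convergence of quasistatic evolutions}\label{conv}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\E^\ep(t):=\E_\ep(y^\ep(t),P^\ep(t))$ and $V^\ep(t):=\mathrm{Diss}_\ep(P^\ep;t)$. Both are finite by (qs2).

\smallskip
\emph{Step 1: the power is trapped between energy increments.}
Fix $t$ and omit it from the notation. Let $S:=S[v^0]$ and $N:=N_\ep[u^0,v^0]$, with time derivatives $\dot S=S[\dot v^0]$ and $\dot N=N_\ep[\dot u^0,\dot v^0]$. From $(\nabla\phi^\ep)^{-1}=I-(\eta S+\delta N)(\nabla\phi^\ep)^{-1}$ we get
\[
\delta^{-1}\nabla\dot\phi^\ep(\nabla\phi^\ep)^{-1}=\ep^{-1}\dot S+(\dot N-\lambda\dot SS-\eta\dot SN)(\nabla\phi^\ep)^{-1}.
\]
Let $Z^\ep$ be the last term, evaluated at $z^\ep$. Since $\tau$ is symmetric and $\dot S$ is skew,
\[
\Theta^\ep=\frac1\delta\io\tau(F^\ep):Z^\ep\,dx .
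\]
The identity $y^\ep=\phi^\ep(z^\ep)$ gives
\begin{equation}\label{yz}
|(y^\ep)'-(z^\ep)'|\le C\delta\ell_\ep,\qquad z_3^\ep/\ep=y_3^\ep/\ep-\lambda v^0((z^\ep)').
\end{equation}
Hence, by \eqref{Nbd} and \eqref{coerc},
\begin{equation}\label{Zbd}
\|Z^\ep\|_{L^\infty}\le C\ell_\ep,\qquad \|Z^\ep\|_{L^2}^2\le C(1+\E^\ep).
\end{equation}
Each entry $Z_{ij}^\ep$ is a continuous function of $y^\ep$, bounded by $C\ell_\ep$. For $|s|\le1$ we may thus apply Lemma \ref{weier} to $A=s\delta Z^\ep_{ij}\,e_i\otimes e_j$. Summing over $i$ and $j$,
\begin{equation}\label{trap}
s\,\Theta^\ep\le\sum_{i,j=1}^3\frac1{\delta^2}\io W\big((I+s\delta Z^\ep_{ij}\,e_i\otimes e_j)F^\ep\big)-W(F^\ep)\,dx .
\end{equation}

\smallskip
\emph{Step 2: a priori estimates.}
Take $s=\pm1$ in \eqref{trap}. By \eqref{quadbd} and \eqref{Zbd}, $|\Theta^\ep(t)|\le C(1+\E^\ep(t))$. The initial energies are bounded, so (qs2) and Gronwall's lemma give
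\begin{equation}\label{apriori}
\E^\ep(t)+V^\ep(t)+|\Theta^\ep(t)|\le C\qquad\text{for all }t\in[0,T].
\end{equation}
By \eqref{coerc}, $\|p^\ep(t)\|_{L^2}+\|v^\ep(t)\|_{W^{1,2}}\le C$ as well.

\smallskip
\emph{Step 3: the plastic strain.}
We use the usual Helly argument. Along a subsequence, the nondecreasing functions $V^\ep$ converge everywhere to some $V$. Let $\mathcal T\subset[0,T]$ be countable and dense, and let it contain $0$ and the discontinuity points of $V$. Along a further subsequence, fixed from now on, $p^\ep(s)\deb p(s)$ for all $s\in\mathcal T$.

For $s<t$ we have $\D_\ep(P^\ep(s),P^\ep(t))\le V^\ep(t)-V^\ep(s)$. Let $t\notin\mathcal T$, and let $\bar p$ be a weak cluster point of $p^\ep(t)$. By Lemma \ref{diss},
\[
c\|\bar p-p(s)\|_{L^1}\le V(t)-V(s)\qquad\text{for }s\in\mathcal T,\ s<t .
\]
So $\bar p$ is the $L^1$ limit of $p(s)$ as $s\uparrow t$ in $\mathcal T$, and in particular it is unique. Thus $p^\ep(t)\deb p(t)$ for every $t$.

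Lemma \ref{diss} now gives $\D_0(p(s),p(t))\le V(t)-V(s)$ for all $s<t$. Since $p(0)=\mathring p$, it follows that
\begin{equation}\label{dissl}
p(t)\in L^2(\Omega;\M_D),\qquad \mathrm{Diss}_0(p;t)\le V(t).
\end{equation}

\smallskip
\emph{Step 4: stability and power at a fixed time.}
Fix $t$ and omit it again. Consider any subsequence along which $(y^\ep,P^\ep)$ converges to some $(u,v,p,G)$; here necessarily $p=p(t)$.

Since $Q(G)\ge Q_2(G')$, Proposition \ref{stab} shows that $(u,v,p)$ satisfies (qs1$_r$). Taking $(\hat u,\hat v,q)=(u,v,0)$ in \eqref{stabG} shows moreover that $Q(G)=Q_2(G')$ a.e.

By \eqref{c2} and \eqref{yz}, $((z^\ep)',z^\ep_3/\ep)\to(x',x_3+L(v-v^0))$ in $L^2$. Also $(\nabla\phi^\ep)^{-1}\to I$ uniformly. By Lemma \ref{trunc},
\[
Z^\ep\to Z:=\nabla\dot u^0-\big(x_3+L(v-v^0)\big)\nabla^2\dot v^0-L\,S[\dot v^0]S[v^0]\quad\text{in }L^2 .
\]
Applying Lemma \ref{incr}(b) to each term of \eqref{trap}, we obtain
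\[
\limsup\,s\,\Theta^\ep\le s\io\C G:Z\,dx+Cs^2\|Z\|_{L^2}^2\qquad\text{for }|s|\le1 .
\]
Divide by $|s|$ and let $s\to0$ from both sides. Together with \eqref{C2} and \eqref{c4}, this gives
\[
\lim\Theta^\ep=\io\C G:Z\,dx=\io\C_2\,e(u,v,p):Z'\,dx .
\]
By \eqref{SS},
\[
Z'=\nabla\dot u^0+L\nabla\dot v^0\otimes\nabla v-x_3\nabla^2\dot v^0-L\nabla\zeta,\qquad \zeta:=(v-v^0)\nabla\dot v^0 .
\]
We have $(\zeta,0)\in\V_0$. Testing (qs1$_r$) with $(u+s\zeta,v,p)$, $s\in\R$, shows that $\io\C_2\,e(u,v,p):\nabla\zeta\,dx=0$. Hence $\Theta^\ep$ converges to the right-hand side of \eqref{pow0}.

\smallskip
\emph{Step 5: the displacements.}
The function $\Theta(t):=\limsup\Theta^\ep(t)$ is measurable and bounded. For each $t$ choose a subsequence that realizes this $\limsup$ and along which $(y^\ep(t),P^\ep(t))$ converges. This is possible by \eqref{apriori} and Proposition \ref{cpt}. Call the limit displacements $(u(t),v(t))$. Then $(u(0),v(0))=(\mathring u,\mathring v)$ and, by Step 4, (qs1$_r$) and \eqref{pow0} hold for every $t$.

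Suppose $\alpha>3$. By Step 4, every cluster point of $(u^\ep(t),v^\ep(t))$ minimizes $\E_0(\cdot,\cdot,p(t))$ on $\V(t)$. The strain is now affine in $(u,v)$, so two minimizers have the same strain. They then have the same $\sym\nabla u$ and $\nabla^2v$, and they coincide because of the boundary conditions. Hence no subsequence depending on $t$ is needed in this case.

\smallskip
\emph{Step 6: the energy balance.}
Let $\Psi(t):=\E_0(u(t),v(t),p(t))+\mathrm{Diss}_0(p;t)$. Pass to the limit in (qs2) along the subsequence chosen for $t$. Lemma \ref{incr}(a), \eqref{dissl}, the convergence of the initial energies and Fatou's lemma give
\[
\Psi(t)\le\Psi(0)+\int_0^t\Theta(s)\,ds .
\]

For the converse, let $s<t$ and set $a:=u^0(s)-u^0(t)$ and $b:=v^0(s)-v^0(t)$. The triple $(u(t)+a,v(t)+b,p(t))$ is admissible at time $s$. Its strain is $e(t)+r_{s,t}$, where $e(t):=e(u(t),v(t),p(t))$ and
\[
r_{s,t}:=\sym\big(\nabla a+L\nabla b\otimes\nabla v(t)\big)+\tfrac L2\nabla b\otimes\nabla b-x_3\nabla^2b .
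\]
Use (qs1$_r$) at time $s$, together with $\D_0(p(s),p(t))\le\mathrm{Diss}_0(p;t)-\mathrm{Diss}_0(p;s)$. This yields
\[
\Psi(t)-\Psi(s)\ge-\io\C_2\,e(t):r_{s,t}+Q_2(r_{s,t})\,dx .
\]
By Step 2 and Lemma \ref{incr}(a), $\|e(t)\|_{L^2}\le C$ and $\|r_{s,t}\|_{L^2}\le C(t-s)$. So the right-hand side is at least $-C(t-s)$. By \eqref{pow0}, it equals $(t-s)\Theta(t)+o(t-s)$ as $s\uparrow t$.

Therefore $\Psi(t)+Ct$ is nondecreasing, and $\dot\Psi\ge\Theta$ wherever $\Psi$ is differentiable. Lebesgue's theorem on monotone functions gives
\[
\Psi(t)-\Psi(0)\ge\int_0^t\dot\Psi(s)\,ds\ge\int_0^t\Theta(s)\,ds .
\]
This proves (qs2$_r$), and with it the theorem.
\end{proof}

\end{document}
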